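\documentclass[aps,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\g}{g_{a\gamma\gamma}}
\newcommand{\Gb}{\bar\Gamma}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\begin{document}

\title{Axion-photon conversion in stochastic magnetic fields beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistics of photon intensity and polarization after axion-photon conversion in a stochastic magnetic field, without assuming that the accumulated conversion probability is small.
For Gaussian fields with general helical and non-helical power spectra, we prove that every moment of the Stokes parameters agrees with that of an explicit white-noise model, up to an error controlled by the conversion probability per correlation length.
The bound holds at all frequencies, for any initial polarization, and in the presence of absorption.
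For unpolarized photons without absorption, we obtain the expectation values and variances at all frequencies.
When the axion-photon detuning is large compared with the conversion rate, we also obtain the full joint distribution of the four Stokes parameters, for arbitrary helicity.
It depends on the spectra only through two rates, and it is also the limiting distribution for non-Gaussian fields of finite range.
One of the three known consistency relations fails beyond the Born approximation, and we give relations that replace it.
The mean circular polarization reaches a maximum below $1/4$ and then decays, and absorption reverses its sign.
\end{abstract}

\maketitle

\section{Introduction}

Light pseudoscalars, which we call axions, appear in many extensions of the Standard Model.
Many searches for them rely on the interaction
\begin{align}
\mathcal{L}_{\rm int}=-\frac14\g\,aF_{\mu\nu}\tilde F^{\mu\nu}~,
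\end{align}
which mixes axions and photons in an external magnetic field~\cite{RS}.
Cosmic magnetic fields offer very long baselines, but their configuration along a line of sight is unknown.
The prediction for the intensity $I$ and the polarizations $Q$, $U$, $V$ of a distant source is therefore a probability distribution.

Two approaches to this distribution have been developed.
The first divides the path into independent domains of constant field.
It gives the saturation of the mean conversion probability at $1/3$~\cite{GRZ}, the mean and variance of the intensity with absorption~\cite{MM,KRV}, and the saturated statistics of the intensity and polarization~\cite{BDS,MAS}.
These results allow large conversion, but their frequency dependence is tied to the domain model~\cite{KZMR}.

The second approach describes the field by its power spectra and expands in the coupling~\cite{MRS,Marsh,ACCGL}.
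At leading order, the conversion probability of a linearly polarized photon in a Gaussian field is exponentially distributed~\cite{Carenza}.
Chiba, Jinno, and Nomura~\cite{CJN} included helicity, computed the expectation values and variances of all Stokes parameters in the Born approximation, and found three consistency relations among them.
Their subsequent work~\cite{CJN2} represents the evolution in a Gaussian field to all orders, derives the ensemble-averaged Stokes parameters for any initial polarization, and shows that helicity also rotates the linear polarization.
Most recently, Addazi and Gan~\cite{AG} inferred a resummed mean conversion probability for white noise from the first few orders of perturbation theory.
They left open whether a closed formula exists for a general spectrum.
To our knowledge, neither the variances nor the distribution of the Stokes parameters are known beyond perturbation theory for a general spectrum.

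In this work, we obtain these quantities to all orders in the accumulated conversion, assuming only that the conversion within one correlation length is small.
There are two main results.
The first is the pair of error bounds \eqref{eq:boundA} and \eqref{eq:boundB}, which reduce all moments to finite linear systems.
The second is the joint distribution \eqref{eq:f}.
They contain the long-path limit of Ref.~\cite{CJN} as their leading term, and they answer the question of Ref.~\cite{AG} with a controlled error.

Several of our tools come from other fields.
Diffusion limits for mode powers are standard for random waveguides~\cite{FGPS,Garnier}, and the diffusion that we meet is a three-site Brownian energy process~\cite{GKRV} with unequal rates.
Error bounds for master equations with Gaussian baths were obtained in Refs.~\cite{ML,NR,IM}, and our use of the geometric mean of two rates follows the idea of Ref.~\cite{NR}.
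Polynomial expansions of diffusions on a simplex are classical~\cite{Griffiths,KMT,DX}.
We give the derivations needed here in full.

The paper proceeds as follows.
Section~\ref{sec:review} sets up the propagation equation and the observables.
Section~\ref{sec:random} presents the error bounds, the moments, the joint distribution, and the consistency relations.
Section~\ref{sec:example} applies them to a broken power-law spectrum and to an absorbing medium, and Sec.~\ref{sec:discussion} concludes.
The proofs are in the Appendices.

\section{Review of axion-photon conversion}
\label{sec:review}

\subsection{Propagation equation in the helicity basis}

We consider relativistic waves of frequency $\omega$ that travel from $z=0$ to $z=d$ through a homogeneous plasma, and we neglect cosmic expansion.
Let $|0\rangle$ be the axion state and $|\pm\rangle$ the photon states with amplitudes $A_\pm=(A_x\mp iA_y)/\sqrt2$, and let $P_j=\kb{j}{j}$.
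Up to an overall phase, the propagation equation~\cite{RS,CJN} is
\begin{align}
i\partial_z\Psi=\Big[\Pi P_0-\frac{i\kappa}{2}(1-P_0)+b(z)\,T+b^*(z)\,T^\dagger\Big]\Psi~,
\qquad T\equiv\kb{+}{0}+\kb{0}{-}~,
\label{eq:eom}
\end{align}
where
\begin{align}
b\equiv-\frac{\g}{2\sqrt2}(B_x-iB_y)~,\qquad
\Pi\equiv\frac{m_a^2-m_{\rm pl}^2}{2\omega}+\chi_{\rm CMB}\,\omega~.
\end{align}
Here $m_a$ is the axion mass, $m_{\rm pl}$ is the plasma mass, and $\chi_{\rm CMB}$ is the refractive correction due to the cosmic microwave background.
The detuning $\Pi$ may have either sign.
We have allowed for a photon absorption rate $\kappa\ge0$.\footnote{We omit the vacuum birefringence $\mathcal M_{\gamma\gamma}$ induced by the magnetic field itself. By Duhamel's formula, it changes an $n$th moment of the Stokes parameters by at most $2n\int_0^d dz\,\langle\|\mathcal M_{\gamma\gamma}\|\rangle$.}

\subsection{Density matrix and observables}

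With $\mathcal U$ the transfer matrix of Eq.~\eqref{eq:eom}, the density matrix is $\rho=\mathcal U\rho_{\rm ini}\,\mathcal U^\dagger$, where ${\rm tr}\,\rho_{\rm ini}=1$.
The Stokes parameters, in the convention of Ref.~\cite{CJN}, are
\begin{align}
I=\rho_{++}+\rho_{--}~,\qquad V=\rho_{++}-\rho_{--}~,\qquad Q-iU=2\rho_{+-}~.
\end{align}
For unpolarized photons and $\kappa=0$, unitarity gives $\rho=(1-uu^\dagger)/2$ with $u\equiv\mathcal U|0\rangle$.
Writing $p_j\equiv|u_j|^2$, so that $p_0=1-p_+-p_-$, we have
\begin{align}
1-I=\frac{p_++p_-}{2}~,\qquad V=-\frac{p_+-p_-}{2}~,\qquad Q-iU=-u_+u_-^*~.
\label{eq:stokes}
\end{align}
The identity noted in Ref.~\cite{CJN} therefore holds to all orders:
\begin{align}
r\equiv\sqrt{Q^2+U^2+V^2}=1-I\le\frac12~.
\label{eq:r}
\end{align}

Rotational symmetry about the $z$-axis makes the phase of $Q-iU$ uniform and independent of $p_\pm$.
Let $f(p_+,p_-)$ be the probability density of $p_\pm$.
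Since $p_\pm=r\mp V$, the density of $(Q,U,V)$ is
\begin{align}
W(Q,U,V)=\frac{f(r-V,\,r+V)}{\pi r}~.
\label{eq:W}
\end{align}
Together with Eq.~\eqref{eq:r}, the function $f$ thus fixes the joint distribution of all four Stokes parameters.

\section{Conversion in stochastic magnetic fields}
\label{sec:random}

\subsection{Magnetic field power spectra and conversion rates}

We take a Gaussian field with zero mean, finite variance, and correlator
\begin{align}
\langle B_i(\vec x)B_j(\vec x')\rangle=\int\frac{d^3k}{(2\pi)^3}e^{i\vec k\cdot(\vec x-\vec x')}
\Big[(\delta_{ij}-\hat k_i\hat k_j)P_B(k)-i\epsilon_{ijm}\hat k_mP_{aB}(k)\Big]~,
\end{align}
where $|P_{aB}|\le P_B$.
Along the line of sight, $\langle b(z)b(z')\rangle=0$ and
\begin{align}
c(s)\equiv\langle b(z+s)b^*(z)\rangle=\frac{\g^2}{4}\int\frac{d^3k}{(2\pi)^3}e^{ik_zs}
\Big[\frac{1+\hat k_z^2}{2}P_B+\hat k_zP_{aB}\Big]~.
\end{align}
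Our only further assumption on the spectra is that
\begin{align}
\Gb\equiv\int_{-\infty}^\infty ds\,|c(s)|<\infty~,\qquad
\eta\equiv\int_{-\infty}^\infty ds\,|s|\,|c(s)|<\infty~.
\label{eq:assume}
\end{align}
For a field of strength $B$ and correlation length $\ell$, one has $\eta\sim(\g B\ell)^2$.
This is the conversion probability per correlation length at zero detuning.

We define rates $\Gamma_\pm$ and level shifts $\Lambda_\pm$ by
\begin{align}
K_\pm\equiv\int_0^\infty ds\,c(s)e^{\mp i\Pi s}\equiv\frac{\Gamma_\pm}{2}+i\Lambda_\pm~.
\end{align}
Since $c(-s)=c^*(s)$, the rates are Fourier transforms of $c$ at $\pm\Pi$:
\begin{align}
\Gamma_\pm=\frac{\g^2}{8\pi}\int_{|\Pi|}^\infty dk\,k
\Big[\frac12\Big(1+\frac{\Pi^2}{k^2}\Big)P_B(k)\pm\frac{\Pi}{k}P_{aB}(k)\Big]
\equiv\Gamma(1\pm h)~.
\label{eq:rates}
\end{align}
The bracket is at least $(1-|\Pi|/k)^2P_B/2$.
We assume that there is power at $k>|\Pi|$, so that $0<\Gamma_\pm\le\Gb$ and $|h|<1$.
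We also write $\tau\equiv\Gamma d$.

\subsection{Born approximation}

In the rest of this section, except in Sec.~\ref{sec:resum}, we take unpolarized photons and $\kappa=0$.
At first order in $b$,
\begin{align}
u_+=-i\int_0^dds\,b(s)e^{-i\Pi s}~,\qquad u_-=-i\int_0^dds\,b^*(s)e^{-i\Pi s}~.
\end{align}
The three integrals of Ref.~\cite{CJN} are given by $\langle p_\pm\rangle=\alpha\pm\beta$ and $\langle u_+u_-\rangle=-e^{-i\Pi d}\gamma$.
The results of that paper are $\Exp[1-I]=\alpha$, $\Exp[V]=-\beta$, and
\begin{align}
\Var[1-I]=\frac{\alpha^2+\beta^2+\gamma^2}{2}~,\quad
\Var[Q]=\Var[U]=\frac{\alpha^2-\beta^2+\gamma^2}{2}~,\quad
\Var[V]=\frac{\alpha^2+\beta^2-\gamma^2}{2}~.
\label{eq:born}
\end{align}

At this order the whole distribution is easy to find.
The pair $(u_+,u_-^*)$ is linear in $b$, so it is a circular complex Gaussian vector.
Its covariance matrix has determinant $\Delta\equiv\alpha^2-\beta^2-\gamma^2$.
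For $\Delta>0$, integration over the two phases gives Kibble's distribution~\cite{Kibble} for $p_\pm$, and hence
\begin{align}
W_{\rm Born}=\frac{1}{\pi r\Delta}\exp\Big[-\frac{2(\alpha r+\beta V)}{\Delta}\Big]\,
{\rm I}_0\Big(\frac{2\gamma\sqrt{Q^2+U^2}}{\Delta}\Big)~,
\label{eq:WBorn}
\end{align}
where ${\rm I}_0$ is the modified Bessel function.
This extends the exponential law of Ref.~\cite{Carenza} to all Stokes parameters, and it applies to paths of any length while the conversion is weak.
On long paths, $\alpha$ grows as $\Gamma d$ and the approximation eventually fails.

\subsection{Resummation and its error}
\label{sec:resum}

We now allow any initial state and any $\kappa\ge0$.
We work in the interaction picture with respect to $\Pi P_0$, which leaves the Stokes parameters unchanged.
We compare Eq.~\eqref{eq:eom} with the Stratonovich equation generated by
\begin{align}
H_{\rm eff}&=H_\Lambda-\frac{i\kappa}{2}(1-P_0)+\sum_{\sigma=\pm}\sqrt{\Gamma_\sigma}\,\big[\xi_\sigma(z)\kb{\sigma}{0}+{\rm h.c.}\big]~,
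\label{eq:Heff}\\
H_\Lambda&\equiv\Lambda_+(P_+-P_0)-\Lambda_-(P_--P_0)~.\notag
\end{align}
Let $\xi$ be a complex white noise with $\langle\xi(z)\xi^*(z')\rangle=\delta(z-z')$ and $\langle\xi\xi\rangle=0$.
We use two choices of $\xi_\pm$:
\begin{itemize}
\item Model A: $\xi_+=e^{-i\Pi z}\xi$ and $\xi_-=e^{-i\Pi z}\xi^*$.
\item Model B: $\xi_+$ and $\xi_-$ are independent copies of $\xi$.
\end{itemize}

Let $O$ be any product of $n$ Stokes parameters at $z=d$.
We prove in Appendix~\ref{app:bound} that, under the assumption \eqref{eq:assume},
\begin{align}
\big|\Exp[O]-\Exp_{\rm A}[O]\big|&\le12n^2\,\eta\,\big[1+(10n^2\Gb+n\kappa)d\big]~,
\label{eq:boundA}\\
\big|\Exp[O]-\Exp_{\rm B}[O]\big|&\le12n^2\Big(\eta+\frac{\Gb}{|\Pi|}\Big)\big[1+(10n^2\Gb+n\kappa)d\big]~.
\label{eq:boundB}
\end{align}
The first bound is uniform in $\Pi$, and hence in the frequency.
For $\kappa=0$, the right-hand side of Eq.~\eqref{eq:boundB} can also be replaced by $C(\eta+\Gb/|\Pi|)$.
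The constant $C$ depends only on $n$ and $\Gamma_\pm/\Gb$, so this version is uniform in the distance.

By the weak-coupling limit we mean $\g\to0$ with the spectra, $\Gb d$, and $\kappa d$ held fixed.
In this limit the error of model A is $O(\g^2)$, although the conversion probability is of order one.
The same is true of model B at fixed $\Pi\ne0$.
The Stokes parameters are bounded, so convergence of all moments implies that their joint distribution converges weakly to that of model B.

Gaussianity is not essential.
Appendix~\ref{app:nonG} shows that, for $\kappa=0$, the same limits hold with an error $O(\g)$ for any field with a finite range of dependence and a finite third moment.

\subsection{Expectation values and variances of Stokes parameters}
\label{sec:moments}

The expectation values are the same in models A and B.
As shown in Appendix~\ref{app:moments}, $\Exp[Q]=\Exp[U]=0$ and
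\begin{align}
\Exp[1-I]&=\frac13\Big[1-e^{-2\tau}\Big(\cosh\nu\tau-\frac{\sinh\nu\tau}{\nu}\Big)\Big]~,
\label{eq:meanI}\\
\Exp[V]&=-h\,e^{-2\tau}\,\frac{\sinh\nu\tau}{\nu}~,\qquad\nu\equiv\sqrt{1+3h^2}~.
\label{eq:meanV}
\end{align}
For $h=0$, Eq.~\eqref{eq:meanI} becomes $(1-e^{-3\tau})/3$.
This is the form found for domains~\cite{GRZ} and proposed for white noise~\cite{AG}.
It now holds for a general spectrum, with the rate \eqref{eq:rates} and the error \eqref{eq:boundA}.

For the variances, let $M_{jl}\equiv\langle p_+^jp_-^l\rangle$.
Equation~\eqref{eq:stokes} gives
\begin{align}
\langle(1-I)^2\rangle=\frac{M_{20}+2M_{11}+M_{02}}{4}~,\quad
\langle V^2\rangle=\frac{M_{20}-2M_{11}+M_{02}}{4}~,\quad
\langle Q^2\rangle=\langle U^2\rangle=\frac{M_{11}}{2}~.
\end{align}
In model A, these moments form a closed system with one complex quantity $w$:
\begin{align}
\begin{aligned}
M_{10}'&=\Gamma_+(1-2M_{10}-M_{01})~,\\
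M_{20}'&=\Gamma_+(4M_{10}-4M_{11}-6M_{20})~,\\
M_{11}'&=\Gamma_+(M_{01}-M_{02}-2M_{11})+\Gamma_-(M_{10}-M_{20}-2M_{11})-2\sqrt{\Gamma_+\Gamma_-}\,{\rm Re}\,w~,\\
w'&=-(3\Gamma+2i\tilde\Pi)w-\sqrt{\Gamma_+\Gamma_-}\,\big[1-4(M_{10}+M_{01})+3(M_{20}+M_{02})+8M_{11}\big]~.
\end{aligned}
\label{eq:system}
\end{align}
A prime denotes $d/dz$, and $\tilde\Pi\equiv\Pi-\frac32(\Lambda_+-\Lambda_-)$.
The equations for $M_{01}$ and $M_{02}$ follow by exchanging the helicities, and all variables vanish at $z=0$.
The coefficients are constant, so one matrix exponential gives the variances at every frequency and distance.
Model B is obtained by setting $w=0$ and dropping its equation.

Two limits reproduce earlier results:
\begin{itemize}
\item At leading order in $\tau$ with $\Pi d$ fixed, $M_{10}=\Gamma_+d$, $M_{20}=2\Gamma_+^2d^2$, and $M_{11}=\Gamma_+\Gamma_-[d^2+\sin^2(\Pi d)/\Pi^2]$.
This is Eq.~\eqref{eq:born} with $\alpha=\tau$, $\beta=h\tau$, and $\gamma=\sqrt{\Gamma_+\Gamma_-}\,\sin(\Pi d)/\Pi$.
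\item At $\Pi=0$ we have $h=\tilde\Pi=0$.
The solution satisfies $M_{11}=M_{20}$, $w=2M_{20}-M_{10}$, and $M_{20}'=\Gamma(4M_{10}-10M_{20})$.
Then $\Var[1-I]\to1/45$ at large distance, as in Ref.~\cite{MM}.
\end{itemize}

\subsection{Joint distribution of Stokes parameters}

We turn to model B, which applies for $|\Pi|\gg\Gb$.
We prove in Appendix~\ref{app:density} that the density entering Eq.~\eqref{eq:W} is
\begin{align}
\boxed{\;f(p_+,p_-)=\sum_{N=0}^\infty2(N+1)^2\sum_{j+l=N}\frac{y_{jl}(d)}{j!\,l!}\,
\frac{\partial^N}{\partial p_+^j\,\partial p_-^l}\Big[p_+^j\,p_-^l\,(1-p_+-p_-)^N\Big]\;}
\label{eq:f}
\end{align}
on the triangle $p_\pm\ge0$, $p_++p_-\le1$.
For each $N$, the $N+1$ coefficients solve the tridiagonal system
\begin{align}
y_{jl}'=-\Gamma_+\,j\big[(j+1)y_{jl}+(l+1)y_{j-1,l+1}\big]
-\Gamma_-\,l\big[(l+1)y_{jl}+(j+1)y_{j+1,l-1}\big]~,\qquad y_{jl}(0)=1~.
\label{eq:y}
\end{align}
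The $N$th term $f_N$ of the series obeys
\begin{align}
\|f_N\|_{L^2}\le\sqrt2\,(N+1)^{3/2}\,e^{-N(1-|h|)\tau}~.
\label{eq:conv}
\end{align}
The series therefore converges for every $\tau>0$, with an explicit truncation error.
The spectra enter only through $\tau$ and $h$.

For a non-helical field, Eq.~\eqref{eq:y} is solved by $y_{jl}=e^{-N(N+2)\tau}$, and the inner sum in Eq.~\eqref{eq:f} reduces to a Jacobi polynomial:
\begin{align}
W(Q,U,V)=\frac{2}{\pi r}\sum_{N=0}^\infty(N+1)^2e^{-N(N+2)\tau}P_N^{(1,0)}(1-4r)~.
\label{eq:Wnh}
\end{align}
The induced polarization is then isotropic on the Poincar\'e sphere at every distance.

For any $h$, only the term $N=0$ survives as $\tau\to\infty$.
The conversion probability $r=1-I$ then has density $8r$ on $[0,1/2]$, and
\begin{align}
\Var[1-I]\to\frac1{72}~,\qquad\Var[Q],\ \Var[U],\ \Var[V]\to\frac1{24}~.
\label{eq:sat}
\end{align}
At $\Pi=0$ the corresponding values are $1/45$, $1/15$, $1/15$, and $0$.
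The system \eqref{eq:system} describes the crossover between the two cases.

\subsection{Consistency relations}

The three relations of Ref.~\cite{CJN} can be written as
\begin{align}
&\Var[Q]=\Var[U]~,\label{eq:c1}\\
&\Var[1-I]+\Exp[1-I]^2=\Var[Q]+\Var[U]+\Var[V]+\Exp[V]^2~,\label{eq:c2}\\
&\mathcal C\equiv\Var[1-I]+\Var[V]-\Exp[1-I]^2-\Exp[V]^2=0~.\label{eq:c3}
\end{align}
The first two follow from rotational symmetry and Eq.~\eqref{eq:r}.
They hold to all orders, even for non-Gaussian fields.

The third relation fails.
We have $\mathcal C=(M_{20}+M_{02})/2-M_{10}^2-M_{01}^2$.
In model B, expanding Eq.~\eqref{eq:system} gives $M_{20}/2-M_{10}^2=-\frac23(\Gamma_+d)^3+O(\tau^4)$, and hence
\begin{align}
\mathcal C=-\frac43(1+3h^2)\,\tau^3+O(\tau^4)~.
\end{align}
At saturation $\mathcal C\to-1/18$, and $\Var[1-I]+\Var[V]$ is half of the value required by Eq.~\eqref{eq:c3}.

Its replacement in model B is the two-parameter family
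\begin{align}
M_{10}=\frac{1-y_{10}}{3}~,\qquad
M_{20}=\frac45M_{10}-\frac{1-y_{20}}{10}~,\qquad
M_{11}=\frac{M_{10}+M_{01}}{5}-\frac{1-y_{11}}{20}~,
\label{eq:My}
\end{align}
together with the helicity-exchanged expressions.
For a non-helical field, the remaining parameter $\tau$ can be eliminated in favor of the observable $t\equiv1-3\,\Exp[1-I]=e^{-3\tau}$:
\begin{align}
\Var[1-I]&=\frac1{72}+\frac{t}{45}-\frac{t^2}{9}+\frac{3\,t^{8/3}}{40}~,\\
\Var[Q]=\Var[U]=\Var[V]&=\frac1{24}-\frac{t}{15}+\frac{t^{8/3}}{40}~.
\end{align}
These relations contain no parameter of the axion or of the magnetic field.

\section{Analysis for a broken power-law spectrum}
\label{sec:example}

\subsection{Rates $\Gamma_\pm$}

We adopt the maximally helical spectra of Ref.~\cite{CJN}.
For $k\le k_*$ they are $P_B=P_{B*}(k/k_*)^2$ and $P_{aB}=P_{B*}(k/k_*)^3$, and for $k>k_*$ both equal $P_{B*}(k/k_*)^{-11/3}$.
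Let $B_*^2=k_*^3P_{B*}/\pi^2$, $\lambda_*=2\pi/k_*$, and $q=\Pi/k_*\ge0$.
Equation~\eqref{eq:rates} gives
\begin{align}
\frac{\Gamma}{\Gamma_*}=
\begin{cases}\frac{17}{40}+\frac{17}{44}q^2-\frac38q^4\\[1mm]\frac{24}{55}q^{-5/3}\end{cases}
\qquad
\frac{h\Gamma}{\Gamma_*}=
\begin{cases}\frac58q-\frac14q^5&(q\le1)~,\\[1mm]\frac38q^{-5/3}&(q>1)~,\end{cases}
\end{align}
where $\Gamma_*\equiv\g^2B_*^2\lambda_*/16$.
The Fourier transform of $c$ is thus continuously differentiable, and its second derivative has bounded variation.
Hence $c(s)=O(|s|^{-3})$, and the assumption \eqref{eq:assume} holds.
For $q\ge1$ the helicity asymmetry is constant, $h=55/64$.

The size of the effect is set by
\begin{align}
\Gamma_*d\simeq0.58\,\Big(\frac{\g}{10^{-11}\,{\rm GeV}^{-1}}\Big)^2\Big(\frac{B_*}{\mu{\rm G}}\Big)^2\frac{\lambda_*}{10\,{\rm kpc}}\,\frac{d}{\rm Mpc}~.
\end{align}
At the intergalactic benchmark of Ref.~\cite{CJN}, $\tau\ll1$ and Eq.~\eqref{eq:WBorn} suffices.
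The resummation matters for stronger fields or larger couplings.

\subsection{Peak of the circular polarization}

In the Born approximation, $|\Exp[V]|$ grows linearly with distance.
By Eq.~\eqref{eq:meanV}, it instead peaks at $\tanh\nu\tau=\nu/2$, with
\begin{align}
\max_\tau|\Exp[V]|=\frac{|h|}{\sqrt{4-\nu^2}}\Big(\frac{2-\nu}{2+\nu}\Big)^{1/\nu}~,
\end{align}
and then decays as $e^{-(2-\nu)\tau}$.
Since $\nu<2$, we have $|\Exp[V]|\le(1-e^{-4\tau})/4<1/4$ for any spectrum.
For $h=55/64$, the peak is about $0.19$ and lies at $\tau\simeq0.81$, where the Born approximation would give $0.70$.

\subsection{Effect of absorption}

For $\kappa\ge0$ and any initial polarization, the mean populations $N_j\equiv\langle\rho_{jj}\rangle$ and the mean linear polarization obey
\begin{align}
\begin{gathered}
N_\sigma'=\Gamma_\sigma(N_0-N_\sigma)-\kappa N_\sigma~,\qquad
N_0'=\sum_\sigma\Gamma_\sigma(N_\sigma-N_0)~,\\
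\langle Q-iU\rangle'=-\big[\Gamma+\kappa+i(\Lambda_++\Lambda_-)\big]\langle Q-iU\rangle
\end{gathered}
\label{eq:kinetic}
\end{align}
in both models.
These first-moment equations are the part of our work closest to existing results.
For $h=0$ the population equations have the form found in Ref.~\cite{MM}, and the rotation term is the effect identified in Ref.~\cite{CJN2}.

For unpolarized photons, $\Exp[V]'=-h\Gamma$ at $z=0$.
Now let $\kappa>0$.
The matrix in the population equations is symmetric and irreducible, with nonnegative off-diagonal entries.
By the Perron--Frobenius theorem, the solution approaches a positive eigenvector that decays at some rate $\lambda$.
Summing the equations gives $\lambda(N_0+N_++N_-)=\kappa(N_++N_-)$, so $\lambda<\kappa$.
The Rayleigh quotient of the axion state gives $\lambda\le2\Gamma$.
The eigenvector has $N_\sigma=\Gamma_\sigma N_0/(\Gamma_\sigma+\kappa-\lambda)$, and therefore
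\begin{align}
\lim_{d\to\infty}\frac{\Exp[V]}{\Exp[I]}=\frac{h\,(\kappa-\lambda)}{\kappa-\lambda+(1-h^2)\Gamma}~,
\end{align}
where the weak-coupling limit is taken first.

The mean circular polarization thus changes sign along the path.
The helicity that converts more efficiently is depleted first, but it is also regenerated more efficiently from axions once the original photons have been absorbed.
For $\kappa\gg\Gamma$ the ratio tends to $h$, which is $55/64$ for the spectrum above at $\Pi\ge k_*$.

\section{Discussion and conclusions}
\label{sec:discussion}

We have extended the power-spectrum description of axion-photon conversion to arbitrary accumulated conversion.
In Sec.~\ref{sec:random}, we bounded the difference between all moments of the Stokes parameters and those of two white-noise models.
This gave the expectation values and variances at all frequencies, and the joint distribution for arbitrary helicity at $|\Pi|\gg\Gb$.
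It also showed which of the known consistency relations survive.
In Sec.~\ref{sec:example}, we found that the mean circular polarization peaks at a finite distance and that absorption reverses its sign.

The results have limits.
They require weak conversion per correlation length, a statistically homogeneous field, and constant $\Pi$.
The constants in Eqs.~\eqref{eq:boundA} and \eqref{eq:boundB} are worst-case values that we have not optimized.
They bound absolute errors, and so do not control the far tails of the distribution.
In particular, there is no conflict with the heavy tails found in simulations of finite turbulent regions~\cite{Carenza}.
The density \eqref{eq:f} applies to unpolarized photons without absorption.
For polarized sources, for $\kappa>0$, or for $|\Pi|\lesssim\Gb$, every moment follows from a finite linear system, but we have not found the density in closed form.

Natural next steps are to include cosmic expansion and to compute correlations between different frequencies, which are needed for a likelihood analysis of observed spectra.

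\appendix

\section{Derivation of the error bounds}
\label{app:bound}

\subsection{Notation}

Let $X=\rho^{\otimes n}$ in the interaction picture, and let $\bar X=\langle X\rangle$.
We use the trace norm for $X$, the induced norm for maps acting on $X$, and the operator norm for $3\times3$ matrices.
A product of $n$ Stokes parameters is ${\rm tr}(\hat OX)$ with $\hat O$ of operator norm one.
It therefore suffices to bound the error in $\bar X$.

For a $3\times3$ matrix $A$, let $A^{(n)}$ be the sum of its actions on the $n$ factors, and define $D[A]X\equiv-i[A^{(n)},X]$.
Then $\|D[A]\|\le2n\|A\|$, and the commutator of $D[A]$ and $D[B]$ is $-iD[AB-BA]$.
Set
\begin{align}
E_\sigma=D[\kb{\sigma}{0}]~,\qquad F_\sigma=D[\kb{0}{\sigma}]~,\qquad
\mathcal AX=-\frac\kappa2\big\{(1-P_0)^{(n)},X\big\}~.
\end{align}
Note that $[E_+,E_-]=[F_+,F_-]=0$ and $i[E_\sigma,F_\sigma]=D[P_\sigma-P_0]$.
With $b_+=b$ and $b_-=b^*$, Eq.~\eqref{eq:eom} becomes
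\begin{align}
X'=\mathcal H(z)X~,\qquad\mathcal H=\mathcal A+\sum_\sigma b_\sigma(z)D_\sigma(z)~,\qquad
D_\sigma(z)=e^{-i\Pi z}E_\sigma+e^{i\Pi z}F_{-\sigma}~.
\end{align}
Each $D_\sigma(z)$ is $D[A]$ for a matrix with $\|A\|=\|[P_0,A]\|=1$.
Hence
\begin{align}
\|D_\sigma\|\le2n~,\qquad\|[D_\sigma(z),D_{\sigma'}(z')]\|\le4n~,\qquad
\|\mathcal A\|\le n\kappa~,\qquad\|[\mathcal A,D_\sigma]\|\le n\kappa~.
\end{align}
The propagator $G(z,s)$ of $\mathcal H$ has norm at most one for $z\ge s$, because $\|\mathcal U\|\le1$.
In particular $\|X\|\le1$.

For a complex number $\zeta$, define
\begin{align}
\mathcal L_\zeta(z)=\mathcal A+D[H_\Lambda]+\sum_\sigma\frac{\Gamma_\sigma}{2}\{E_\sigma,F_\sigma\}
+\zeta e^{-2i\Pi z}E_+E_-+\zeta^*e^{2i\Pi z}F_+F_-~.
\label{eq:L}
\end{align}
Averaging the Stratonovich equation \eqref{eq:Heff} gives $\bar X'=\mathcal L_\zeta\bar X$, with $\zeta=\sqrt{\Gamma_+\Gamma_-}$ in model A and $\zeta=0$ in model B.
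In both cases the propagator $\Phi(z,s)$ of $\mathcal L_\zeta$ is an average of contractions, so $\|\Phi\|\le1$.

\subsection{Averaging over the magnetic field}

Put $c_+=c$ and $c_-=c^*$.
For a bounded functional $Z$ of the field on $[0,d]$ with bounded derivative, Gaussian integration by parts~\cite{Novikov} gives
\begin{align}
\langle b_\sigma(z)Z\rangle=\int_0^dds\,c_\sigma(z-s)\Big\langle\frac{\delta Z}{\delta b_{-\sigma}(s)}\Big\rangle~.
\label{eq:FN}
\end{align}
We have $\delta X(z)/\delta b_\sigma(s)=G(z,s)D_\sigma(s)X(s)$ for $s<z$, and zero for $s>z$.
Thus, exactly,
\begin{align}
\bar X'(z)=\mathcal A\bar X+\sum_\sigma\int_0^zds\,c_\sigma(z-s)\,D_\sigma(z)\big\langle G(z,s)D_{-\sigma}(s)X(s)\big\rangle~.
\label{eq:exact}
\end{align}
Since $\int_0^\infty|c|=\Gb/2$, this implies
\begin{align}
\|\bar X'\|\le n\kappa+4n^2\Gb~.
\label{eq:Xprime}
\end{align}

Write $D=D_{-\sigma}(s)$.
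Differentiating $G(z,t)DX(t)$ with respect to $t$, we find
\begin{align}
G(z,s)DX(s)=DX(z)+\int_s^zdt\,G(z,t)[\mathcal H(t),D]X(t)~.
\label{eq:comm}
\end{align}
The part of the integrand containing $\mathcal A$ has norm at most $n\kappa$.
The rest is $\sum_{\sigma'}b_{\sigma'}(t)Z_{\sigma'}$, where $Z_{\sigma'}=G(z,t)[D_{\sigma'}(t),D]G(t,0)X(0)$.
A functional derivative of $Z_{\sigma'}$ inserts one factor $D_\pm$ into one of the two propagators, so it has norm at most $8n^2$.
A second use of Eq.~\eqref{eq:FN} then bounds the average of the integrand in Eq.~\eqref{eq:comm} by $n\kappa+16n^2\Gb$.

We insert Eq.~\eqref{eq:comm} into Eq.~\eqref{eq:exact} and extend the integral of the leading term to infinite separation:
\begin{align}
\bar X'=\Big[\mathcal A+\sum_\sigma\int_0^\infty ds\,c_\sigma(s)D_\sigma(z)D_{-\sigma}(z-s)\Big]\bar X+e(z)~.
\label{eq:redfield}
\end{align}
Using $\int_0^\infty s|c|=\eta/2$, the remainder satisfies
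\begin{align}
\|e(z)\|&\le2n\eta\,(n\kappa+16n^2\Gb)+8n^2\int_z^\infty ds\,|c(s)|~,\notag\\
\int_0^ddz\,\|e(z)\|&\le4n^2\eta+(2n^2\kappa+32n^3\Gb)\,\eta d~.
\label{eq:e}
\end{align}
The sum in Eq.~\eqref{eq:redfield} equals
\begin{align}
K_+E_+F_++K_+^*F_+E_++K_-F_-E_-+K_-^*E_-F_-+\zeta_0e^{-2i\Pi z}E_+E_-+\zeta_0^*e^{2i\Pi z}F_+F_-~,
\label{eq:expand}
\end{align}
where $\zeta_0\equiv K_-+K_+^*=\Gamma-i(\Lambda_+-\Lambda_-)$.
The bracket in Eq.~\eqref{eq:redfield} is therefore $\mathcal L_{\zeta_0}$.
Since $|K_\pm|\le\Gb/2$, the form \eqref{eq:expand} also shows that $\|\mathcal L_\zeta\|\le n\kappa+16n^2\Gb$ whenever $|\zeta|\le\Gb$.

\subsection{Comparison with the two models}

Let $\bar X_\zeta$ be the average in model A or B, and let $\epsilon=\zeta_0-\zeta$.
Duhamel's formula gives
\begin{align}
\bar X(d)-\bar X_\zeta(d)=\int_0^ddz\,\Phi(d,z)\Big[e(z)+\big(\epsilon\,e^{-2i\Pi z}E_+E_-+\epsilon^*e^{2i\Pi z}F_+F_-\big)\bar X(z)\Big]~.
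\label{eq:duhamel}
\end{align}
For $\Pi\ne0$, we integrate the two oscillating terms by parts.
We use $\partial_z\Phi(d,z)=-\Phi(d,z)\mathcal L_\zeta(z)$, Eq.~\eqref{eq:Xprime}, and $\|E_+E_-\|,\|F_+F_-\|\le4n^2$.
The two terms together are then bounded by
\begin{align}
\frac{|\epsilon|}{|\Pi|}\,8n^2\big[1+(10n^2\Gb+n\kappa)d\big]~.
\label{eq:osc}
\end{align}

In model B, $|\epsilon|=|\zeta_0|\le\Gb$.
In model A, $0\le\Gamma-\sqrt{\Gamma_+\Gamma_-}\le|\Gamma_+-\Gamma_-|/2$, so
\begin{align}
|\epsilon|\le|K_+-K_-|=2\Big|\int_0^\infty ds\,c(s)\sin\Pi s\Big|\le|\Pi|\,\eta~.
\end{align}
In particular, the oscillating terms are absent in model A at $\Pi=0$.
Adding Eqs.~\eqref{eq:e} and \eqref{eq:osc} proves Eqs.~\eqref{eq:boundA} and \eqref{eq:boundB}.

It remains to prove uniformity in $d$ for model B with $\kappa=0$.
In the Hilbert--Schmidt product, $D[A]^\dagger=-D[A^\dagger]$.
Hence $\sum_\sigma\Gamma_\sigma\{E_\sigma,F_\sigma\}/2$ is Hermitian and nonpositive, and it commutes with the anti-Hermitian map $D[H_\Lambda]$.
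Its kernel is annihilated by $E_\pm$ and $F_\pm$, and therefore by every $D[A]$, because the four matrices generate $\mathfrak{sl}(3,\mathbb C)$.
The range of every $D[A]$ is thus orthogonal to this kernel.

The space is finite dimensional, so on the orthogonal complement of the kernel $\|\Phi(d,z)\|\le C_1e^{-C_2\Gb(d-z)}$.
The constants $C_1,C_2>0$ depend only on $n$ and $\Gamma_\pm/\Gb$.
Every term in the bracket of Eq.~\eqref{eq:duhamel} begins with some $D[A]$, and so lies in this complement.
Repeating the estimates with the decaying bound replaces each factor $d$ by at most $1/(C_2\Gb)$, up to the overall factor $C_1$.
This gives the bound $C(\eta+\Gb/|\Pi|)$.

\section{Calculations of the expectation values and variances}
\label{app:moments}

For $n=1$, the terms $E_+E_-\rho$ and $F_+F_-\rho$ have only photon-axion entries.
The other entries of Eq.~\eqref{eq:L} give Eq.~\eqref{eq:kinetic} in both models.

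For $\kappa=0$, we apply Eq.~\eqref{eq:L} to $X=(uu^\dagger)^{\otimes n}$.
On polynomials in $u$ and $u^*$, the maps $E_\sigma$ and $F_\sigma$ act as the derivations
\begin{align}
\mathcal E_\sigma=-i\Big(u_0\frac{\partial}{\partial u_\sigma}-u_\sigma^*\frac{\partial}{\partial u_0^*}\Big)~,\qquad
\mathcal F_\sigma=-i\Big(u_\sigma\frac{\partial}{\partial u_0}-u_0^*\frac{\partial}{\partial u_\sigma^*}\Big)~.
\end{align}
Passing to this dual action reverses the order of products.
This is harmless, since Eq.~\eqref{eq:L} contains only anticommutators and commuting pairs.

Let $\phi$ be a polynomial in $p_\pm$, and let $\partial_\sigma=\partial/\partial p_\sigma$ with $p_0=1-p_+-p_-$.
Then $\mathcal E_\sigma\phi=-iu_0u_\sigma^*\partial_\sigma\phi$ and $\mathcal F_\sigma(u_0u_\sigma^*)=i(p_0-p_\sigma)$, while $H_\Lambda$ does not act on $\phi$.
It follows that
\begin{align}
\sum_\sigma\frac{\Gamma_\sigma}{2}\{\mathcal E_\sigma,\mathcal F_\sigma\}\phi&=L\phi~,\qquad
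L\equiv\sum_\sigma\Gamma_\sigma\,\partial_\sigma\,p_0p_\sigma\,\partial_\sigma~,
\label{eq:Lp}\\
\mathcal E_+\mathcal E_-\phi&=-v\,\partial_+\partial_-\phi~,\qquad v\equiv u_0^2u_+^*u_-^*~,
\end{align}
and $\mathcal F_+\mathcal F_-\phi$ is the complex conjugate of the last expression for real $\phi$.
With $w\equiv e^{-2i\Pi z}\langle v\rangle$, the choices $\phi=p_+$, $p_+^2$, and $p_+p_-$ give the first three lines of Eq.~\eqref{eq:system}.

For $v$ itself, we have $\mathcal E_\pm v=0$ and $\mathcal F_\pm v=-iu_0u_\mp^*(2p_\pm-p_0)$.
Hence
\begin{align}
\mathcal E_\pm\mathcal F_\pm v=-3v~,\qquad
\mathcal F_+\mathcal F_-v=-p_0^2+2p_0(p_++p_-)-2p_+p_-~.
\end{align}
The term $H_\Lambda$ contributes $3i(\Lambda_+-\Lambda_-)v$.
Eliminating $p_0$ gives the last line of Eq.~\eqref{eq:system}.

Finally, the first moments obey
\begin{align}
\frac{d}{d\tau}\begin{pmatrix}1-3\,\Exp[1-I]\\-\Exp[V]\end{pmatrix}
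=(-2+J)\begin{pmatrix}1-3\,\Exp[1-I]\\-\Exp[V]\end{pmatrix}~,\qquad
J=\begin{pmatrix}-1&3h\\h&1\end{pmatrix}~,
\end{align}
with initial value $(1,0)^T$.
Since $J^2=\nu^2$, exponentiation gives Eqs.~\eqref{eq:meanI} and \eqref{eq:meanV}.

\section{Calculation of the joint distribution}
\label{app:density}

In model B, $\langle\phi\rangle'=\langle L\phi\rangle$ for every polynomial $\phi(p_+,p_-)$, and the initial point is $p_\pm=0$.
All integrals below are over the triangle, with measure $dp_+dp_-$.
The operator $L$ in Eq.~\eqref{eq:Lp} is symmetric, because $p_0p_\sigma$ vanishes at both ends of the $p_\sigma$ integration.
It does not raise the degree.
It therefore preserves the space $\mathcal V_N$ of polynomials of degree $N$ that are orthogonal to all polynomials of lower degree.
We use Appell's two bases of $\mathcal V_N$~\cite{DX}, and $j+l=N$ throughout.

\subsection{Evolution of the orthogonal polynomials}

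Let $Y_{jl}\in\mathcal V_N$ be equal to $p_+^jp_-^l$ plus terms of lower degree.
An element of $\mathcal V_N$ is determined by its terms of degree $N$.
Comparing these terms, we obtain
\begin{align}
LY_{jl}=-\Gamma_+\big[j(j+1)Y_{jl}+j^2Y_{j-1,l+1}\big]-\Gamma_-\big[l(l+1)Y_{jl}+l^2Y_{j+1,l-1}\big]~.
\label{eq:LY}
\end{align}

To find $Y_{jl}(0,0)$, we average $Y_{jl}$ over the segment $p_++p_-=x$.
The result is a polynomial in $x$ of degree $N$, with the same value at the origin and with leading coefficient $j!\,l!/(N+1)!$.
It is orthogonal to lower degrees with weight $x$ on $[0,1]$, so it is proportional to $P_N^{(1,0)}(1-2x)$.
The latter equals $N+1$ at $x=0$ and has leading coefficient $(-1)^N\binom{2N+1}{N}$.
Therefore
\begin{align}
Y_{jl}(0,0)=(-1)^N\,j!\,l!\,\frac{(N+1)!}{(2N+1)!}~.
\label{eq:Y0}
\end{align}
With $y_{jl}\equiv\langle Y_{jl}\rangle/Y_{jl}(0,0)$, Eqs.~\eqref{eq:LY} and \eqref{eq:Y0} give Eq.~\eqref{eq:y}.
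The lowest polynomials are
\begin{align}
Y_{10}=p_+-\frac13~,\qquad Y_{20}=p_+^2-\frac45p_++\frac1{10}~,\qquad Y_{11}=p_+p_--\frac{p_++p_-}{5}+\frac1{20}~,
\end{align}
and their averages give Eq.~\eqref{eq:My}.

\subsection{Reconstruction of the density}

Define $R_{jl}\equiv\partial_+^j\partial_-^l(p_+^jp_-^lp_0^N)/(j!\,l!)$, so that $R_{jl}(0,0)=1$.
We integrate by parts $N$ times, and all boundary terms vanish.
This shows that $R_{jl}\in\mathcal V_N$ and that, for $j'+l'=N$,
\begin{align}
\int R_{jl}Y_{j'l'}=(-1)^N\delta_{jj'}\int p_+^jp_-^lp_0^N=(-1)^N\delta_{jj'}\frac{j!\,l!\,N!}{(2N+2)!}~.
\end{align}
Let $f_N$ be the unique element of $\mathcal V_N$ with $\int f_N\phi=\langle\phi\rangle$ for all $\phi\in\mathcal V_N$.
The last equation and Eq.~\eqref{eq:Y0} give
\begin{align}
f_N=2(N+1)^2\sum_{j+l=N}y_{jl}R_{jl}~,
\end{align}
which is the $N$th term of Eq.~\eqref{eq:f}.

At $d=0$, integration against $f_N$ evaluates elements of $\mathcal V_N$ at the origin.
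Hence $\|f_N\|_{L^2}^2=f_N(0,0)=2(N+1)^3$ at $d=0$.
Since $L$ is symmetric, $f_N$ evolves with $e^{dL}$.
Gershgorin's theorem applied to Eq.~\eqref{eq:LY} shows that the eigenvalues of $-L$ on $\mathcal V_N$ are at least
\begin{align}
\min_{j+l=N}(j\Gamma_++l\Gamma_-)=N(1-|h|)\Gamma~.
\end{align}
This proves Eq.~\eqref{eq:conv}.
For $d>0$, the sum $f=\sum_Nf_N$ therefore converges in $L^2$ and satisfies $\int f\phi=\langle\phi\rangle$ for every polynomial.
A measure on a compact set is determined by its moments, so $f$ is the probability density.

For $h=0$, we still need $\sum_{j+l=N}R_{jl}$.
The averaging argument above shows that $P_N^{(1,0)}(1-2x)$ belongs to $\mathcal V_N$.
It also shows that the integral of this polynomial against any $\phi\in\mathcal V_N$ is a fixed nonzero multiple of $\phi(0,0)$.
The polynomial is thus proportional to $f_N$ at $d=0$.
Comparing values at the origin gives $\sum_{j+l=N}R_{jl}=P_N^{(1,0)}(1-2x)$, and Eq.~\eqref{eq:Wnh} follows with $x=2r$.

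\section{Non-Gaussian case}
\label{app:nonG}

Let $\kappa=0$, and let $b$ be stationary with a distribution invariant under $b\to e^{i\theta}b$.
Assume that $b_3\equiv\langle|b|^3\rangle^{1/3}$ is finite, and that the field up to any point $z$ is independent of the field from $z+\ell$ onward.
An example is a Poisson superposition of randomly oriented, bounded magnetic structures of finite size.
Then $c$ vanishes beyond $\ell$, so $\Gb\le2b_3^2\ell$ and $\eta\le b_3^2\ell^2$.
We take $b_3\ell\le1$, and the implied constants below depend only on $n$.

For $z>2\ell$, we write
\begin{align}
X(z)=X(z-\ell)+\int_{z-\ell}^zds\,\mathcal H(s)\Big[X(z-2\ell)+\int_{z-2\ell}^sdt\,\mathcal H(t)X(t)\Big]
\end{align}
and insert this into $\bar X'=\langle\mathcal H(z)X(z)\rangle$.
The first term averages to zero by independence.
The second factorizes and gives $\mathcal L_{\zeta_0}(z)\bar X(z-2\ell)$.
The third is $O(b_3^3\ell^2)$ by H\"older's inequality.
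Since $\|\bar X(z)-\bar X(z-2\ell)\|=O(b_3\ell)$, Eq.~\eqref{eq:redfield} holds with $\|e\|=O(b_3^3\ell^2)$.

Expanding only once, back to $\max(z-\ell,0)$, gives $\|\bar X'\|=O(b_3^2\ell)$ for all $z$.
This replaces Eq.~\eqref{eq:Xprime}, and it shows that the interval $z\le2\ell$ contributes $O(b_3^2\ell^2)$ to $\int\|e\|$.
The comparison \eqref{eq:duhamel} does not use Gaussianity.
It now gives
\begin{align}
\big|\Exp[O]-\Exp_{\rm A}[O]\big|=O\big(b_3\ell\,(1+b_3^2\ell d)\big)~.
\end{align}
For model B, the prefactor $b_3\ell$ is replaced by $b_3\ell+\Gb/|\Pi|$.
Both errors are $O(\g)$ in the weak-coupling limit, with $\Pi\neq0$ fixed in the case of model B.

\begin{thebibliography}{99}
\bibitem{RS} G.~Raffelt and L.~Stodolsky, Phys. Rev. D \textbf{37}, 1237 (1988).
\bibitem{GRZ} Y.~Grossman, S.~Roy, and J.~Zupan, Phys. Lett. B \textbf{543}, 23 (2002).
\bibitem{MM} A.~Mirizzi and D.~Montanino, arXiv:0911.0015.
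\bibitem{KRV} A.~Kartavtsev, G.~Raffelt, and H.~Vogel, arXiv:1611.04526.
\bibitem{BDS} C.~Burrage, A.-C.~Davis, and D.~J.~Shaw, Phys. Rev. Lett. \textbf{102}, 201101 (2009).
\bibitem{MAS} E.~Masaki, A.~Aoki, and J.~Soda, arXiv:1702.08843.
\bibitem{KZMR} O.~Khasai, L.~Zadorozhna, D.~Malyshev, and O.~Ruchayskiy, arXiv:2610.29541.
\bibitem{MRS} A.~Mirizzi, G.~G.~Raffelt, and P.~D.~Serpico, arXiv:0704.3044.
\bibitem{Marsh} M.~C.~D.~Marsh, J.~H.~Matthews, C.~Reynolds, and P.~Carenza, Phys. Rev. D \textbf{105}, 016013 (2022).
\bibitem{ACCGL} A.~Addazi, Y.-F.~Cai, S.~Capozziello, Q.~Gan, and G.~Lambiase, arXiv:2602.23249.
\bibitem{Carenza} P.~Carenza, R.~Sharma, M.~C.~D.~Marsh, A.~Brandenburg, and E.~Ravensburg, arXiv:2208.04333.
\bibitem{CJN} W.~Chiba, R.~Jinno, and K.~Nomura, arXiv:2512.21108.
\bibitem{CJN2} W.~Chiba, R.~Jinno, and K.~Nomura, arXiv:2610.11346.
\bibitem{AG} A.~Addazi and Q.~Gan, arXiv:2612.47390.
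\bibitem{FGPS} J.-P.~Fouque, J.~Garnier, G.~Papanicolaou, and K.~S{\o}lna, \textit{Wave Propagation and Time Reversal in Randomly Layered Media} (Springer, 2007).
\bibitem{Garnier} J.~Garnier, arXiv:1906.06735.
\bibitem{GKRV} C.~Giardin\`a, J.~Kurchan, F.~Redig, and K.~Vafayi, arXiv:0810.1202.
\bibitem{ML} E.~Mozgunov and D.~Lidar, arXiv:1908.01095.
\bibitem{NR} F.~Nathan and M.~S.~Rudner, arXiv:2004.01469.
\bibitem{IM} T.~Ikeuchi and T.~Mori, arXiv:2604.21366.
\bibitem{Griffiths} R.~C.~Griffiths, Adv. Appl. Probab. \textbf{11}, 310 (1979).
\bibitem{KMT} E.~G.~Kalnins, W.~Miller, and M.~V.~Tratnik, SIAM J. Math. Anal. \textbf{22}, 272 (1991).
\bibitem{DX} C.~F.~Dunkl and Y.~Xu, \textit{Orthogonal Polynomials of Several Variables}, 2nd ed. (Cambridge University Press, 2014).
\bibitem{Kibble} W.~F.~Kibble, Sankhy\=a \textbf{5}, 137 (1941).
\bibitem{Novikov} E.~A.~Novikov, Sov. Phys. JETP \textbf{20}, 1290 (1965).
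\end{thebibliography}

\end{document}
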